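\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{natbib}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{setspace}

\DeclareMathOperator*{\argmax}{arg\,max}

\newtheorem{axiom}{Axiom}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}{Example}[section]

\title{A Short Proof of the Justifiability Representation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\onehalfspacing

\maketitle

\begin{abstract}
In Ridout's model of justification, a decision maker (DM) picks his favorite among the alternatives that some acceptable ranking puts first. Ridout characterized the model by two axioms, Optimization and Irrelevance of Unjustifiable Alternatives. I give a short, self-contained proof of that theorem at full strength: the domain is arbitrary, the true preference may have ties, and choice may be multi-valued. Each justification is built by inserting alternatives into a ranking one at a time, as high as the data permit. The same construction shows exactly which rankings of part of the domain extend to justifications.
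\end{abstract}

\section{Introduction}

A person who must defend his decisions cannot always take what he likes best. He still has some freedom, because several principles may be respectable, and he can invoke whichever one suits him. \citet{ridout2020} models this with a true preference and a set of rankings, called justifications. An item on a menu is justifiable if some justification ranks it first, and the DM maximizes his true preference over the justifiable items.

One of Ridout's examples illustrates the idea. The DM divides the earnings of a group, and his favorite division is a self-serving compromise between an equal split and a split by performance. Against the equal split, he can defend the compromise by citing performance. Against the split by performance, he can cite equality. When all three are available, neither principle supports the compromise, and he gives it up.

The main result of \citet{ridout2020}, restated below as Theorem \ref{thm:main}, characterizes the model when the true preference is observed. The hard direction is sufficiency. Every observed choice needs a justification, and that justification must rank the entire domain without licensing an attractive item that the DM passed up on some other menu. Ridout constructs it by adding one \textit{comparison} at a time to a relation between menus and items. Each new comparison can set off a chain of implications, and most of the effort goes into showing that these chains never produce a contradiction.

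This paper adds one \textit{alternative} at a time instead. The alternatives already handled are totally ordered at every stage, so there are no implications to track. The only question is where to put the newcomer, and the highest position that the data do not directly forbid always works. Checking this takes two applications of the main axiom to a single menu. The same rule puts a chosen item at the top of its menu: simply insert it right after its competitors. Ties in the true preference need no separate treatment. The only outside tools are well-ordering and transfinite recursion, which reduce to ordinary induction when the domain is countable.

Section \ref{sec:model} states the theorem and explains the construction. Section \ref{sec:existing} compares it with earlier arguments and identifies what is borrowed from them. Section \ref{sec:further} notes its limits. The complete proof is in Appendix \ref{app:main}.

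\section{General model}
\label{sec:model}

\subsection{Setup and notation}

The model and the axioms are those of \citet{ridout2020}. Let $\mathcal{A}$ be a nonempty set of any cardinality. A \textit{menu} is a nonempty finite subset of $\mathcal{A}$. The primitives are a complete and transitive relation $\succsim$ on $\mathcal{A}$, the true preference, and a correspondence $c$ that assigns to each menu $A$ a nonempty set $c(A) \subseteq A$.

A \textit{total order} is a complete, transitive and antisymmetric relation $\succsim_m$, with strict part $\succ_m$. I write $x \succsim X$ if $x \succsim y$ for all $y \in X$, and likewise for $\succsim_m$. The sets $X \cup \{x\}$ and $X \setminus \{x\}$ are abbreviated $X + x$ and $X - x$.

\begin{definition}[Justifiability representation]
A nonempty set $\mathcal{M}$ of total orders on $\mathcal{A}$ is a justifiability representation of $(\succsim, c)$ if every menu $A$ satisfies
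\[
c(A) = \argmax\left(M(A), \succsim\right), \quad \text{where } M(A) := \{x \in A : x \succsim_m A \text{ for some } {\succsim_m} \in \mathcal{M}\}.
\]
\end{definition}

\subsection{Axioms}

The first axiom requires items chosen together to be equally good.

\begin{axiom}[Optimization]
If $A$ is a menu and $a, b \in c(A)$, then $a \sim b$.
\end{axiom}

The second concerns an item that the DM passes up although he likes it as much as what he takes. He evidently cannot justify it, so it should have no influence while the same competitors are present.

\begin{axiom}[Irrelevance of Unjustifiable Alternatives (IUA)]
If $A$ is a menu, $a \in A \setminus c(A)$ and $a \succsim c(A)$, then $c(B) = c(B - a)$ for every menu $B \supseteq A$.\footnote{Ridout writes $B \supset A$. The inclusion is weak there too: the original proof applies the axiom with $B = A$.}
\end{axiom}

\begin{theorem}[Ridout 2020, Theorem 3.1]
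\label{thm:main}
A justifiability representation of $(\succsim, c)$ exists if and only if Optimization and IUA hold.
\end{theorem}

\subsection{Building justifications}

If an item is best on its menu according to both the true preference and a justification, the DM will choose it. This turns out to be the only restriction a justification has to meet.

\begin{definition}[Compatibility]
A total order $\succsim_m$ on a set $Y \subseteq \mathcal{A}$ is compatible if, for every menu $X \subseteq Y$ and every $x \in X$,
\[
x \succsim X \ \text{ and } \ x \succsim_m X \quad \Longrightarrow \quad x \in c(X).
\]
\end{definition}

The obstacles to compatibility are recorded by the following relation, due to Ridout.

\begin{definition}[Exclusion from below]
For a menu $F$ and an item $z \notin F$, write $F \triangleright z$ if $z \succsim F$ and $z \notin c(F + z)$.
\end{definition}

Suppose that part of the domain has been ranked compatibly, and a new item $z$ arrives. It must not be placed above the whole of any menu $F$ with $F \triangleright z$. Put it in the highest position that obeys this restriction. One might fear that this damages the position of an older item, which now faces menus containing $z$. Lemma \ref{lem:insert} shows that IUA rules this out.

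\begin{example}
Return to the division problem \citep[Example 3.1]{ridout2020}. Let $a$ be the compromise, $b$ the split by performance and $d$ the equal split, with $a \succ b \succ d$ and
\[
c(\{a, b\}) = c(\{a, d\}) = \{a\}, \qquad c(\{b, d\}) = c(\{a, b, d\}) = \{b\}.
\]
The only exclusion from below is $\{b, d\} \triangleright a$. To justify $a$ in $\{a, b\}$, insert $b$, then $a$, then $d$. Each goes to the top, giving $d \succ_m a \succ_m b$. To justify $b$ in $\{b, d\}$, insert $d$, then $b$, then $a$. This time $a$ must stop short of the top, giving $b \succ_m a \succ_m d$. These are the rankings by equality and by performance, and together they represent $c$.
\end{example}

The insertions can begin from any compatible order. Thus, an analyst who wants to know whether a ranking of a few items could be part of a justification only needs data on those items.

\begin{corollary}
\label{cor:extend}
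Suppose that Optimization and IUA hold. A total order on a subset of $\mathcal{A}$ extends to a member of some justifiability representation if and only if it is compatible.
\end{corollary}

\section{Existing Proofs}
\label{sec:existing}

The closest argument is the original one, in Appendix A.1 of \citet{ridout2020}.\footnote{\citet{ridout2021} develops the model further. I have not been able to consult the proofs in that manuscript, so the comparison here is with the 2020 text. I know of no other proof of the full theorem.} Several ingredients come from there. The compatible orders on $\mathcal{A}$ are Ridout's maximal set of justifications, described differently. The necessity argument is essentially the same. So are two elementary uses of IUA: deleting unchosen items that are better than the chosen ones, and applying the axiom twice to a union of menus.

The difference lies in the existence of justifications, which takes up most of the original proof. Ridout introduces a notion of transitivity for menu-item relations and verifies it for $\triangleright$. The domain is then split into an upper and a lower part, to force the chosen item above its competitors. To order each part, the proof describes the transitive closure of a menu-item relation, encodes derivations as trees, and prunes and collapses those trees to show that one more comparison can be added. Zorn's Lemma then gives a maximal relation, in the manner of \citet{szpilrajn1930}, from which an order is extracted. Lemma \ref{lem:insert} and its iteration replace all of these steps.

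When the DM is indifferent between all items, $c$ coincides with $M$. On a finite domain, Theorem \ref{thm:main} then becomes the theorem of \citet{aizerman1981} that a path-independent choice correspondence collects the maximizers of a family of total orders; see \citet{moulin1985}. Relatedly, \citet{lleras2021} characterize choice from path-independent consideration sets, treating the preference as part of the representation. Proofs of the Aizerman--Malishevski theorem and its extensions use maximal chains of closed sets in a convex geometry \citep{danilovkoshevoy2003, adaricheva2014}, or build each order from the top down by choosing from the set of all unranked items \citep{danilov2021}. To use either method here, one would first have to recover a path-independent $M$ from $(\succsim, c)$. The top-down method would also need a further argument on infinite domains, since $c$ is defined only on finite sets. Insertion needs neither step, and none of these results is used below.

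Inserting points one at a time is itself a familiar way to extend a partial order to a total order. What this paper adds is the observation that highest-position insertion respects the menu-by-menu constraints generated by IUA, and that it automatically justifies the desired choice.

\section{Further Work}
\label{sec:further}

\citet{ridout2020} also characterizes versions of the model in which the justifications respect a dominance relation or have an expected-utility form. Those are separate results with stronger axioms, and I do not reprove them. The insertion rule pays no attention to dominance, continuity or linearity. It would be useful to know whether a similarly simple rule can preserve such structure.

\appendix

\section{Proofs of Results in Text}

\subsection{Proof of Theorem \ref{thm:main}}
\label{app:main}

\paragraph{Necessity.}
Let $\mathcal{M}$ be a representation. Any two $\succsim$-best items of $M(A)$ are indifferent, which is Optimization. For IUA, let $a \in A \setminus c(A)$ with $a \succsim c(A)$, and let $B \supseteq A$ be a menu. We have $a \notin M(A)$, since otherwise $a$ would be $\succsim$-best in $M(A)$. So no justification ranks $a$ first in $A$, or therefore in $B$. Every justification then has the same top item in $B$ as in $B - a$. Hence $M(B) = M(B - a)$ and $c(B) = c(B - a)$.

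\paragraph{Sufficiency.}
Assume both axioms. Applied to the menu $F + z$, IUA gives, for every menu $B$,
\begin{equation}
\label{eq:iua}
F \triangleright z \ \text{ and } \ F + z \subseteq B \quad \Longrightarrow \quad c(B) = c(B - z), \ \text{ and so } \ z \notin c(B).
\end{equation}

\begin{lemma}[Insertion]
\label{lem:insert}
Let $\succsim_m$ be a compatible order on $Y$, let $z \in \mathcal{A} \setminus Y$, and put
\[
U := \{y \in Y : y \succsim_m F \text{ for some menu } F \subseteq Y \text{ with } F \triangleright z\}.
\]
Ranking $z$ below every item of $U$ and above every item of $Y \setminus U$ extends $\succsim_m$ to a compatible order on $Y + z$.
\end{lemma}

\begin{proof}
Any item of $Y$ ranked above a member of $U$ is in $U$, so the extension is a total order. Suppose it is not compatible. Then some menu $X \subseteq Y + z$ has an item $x \notin c(X)$ with $x \succsim X$ and $x \succsim_m X$. In particular, $(X - x) \triangleright x$. Also $z \in X$, because the order on $Y$ is compatible.

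If $x = z$, the $\succsim_m$-top item of $X - z$ belongs to $U$. It is therefore ranked above $z$, contradicting $x \succsim_m X$.

If $x \neq z$, then $x \succ_m z$, so $x \in U$. Take a menu $F \subseteq Y$ with $x \succsim_m F$ and $F \triangleright z$, and let $B := X \cup F$. Since $x \succsim z \succsim F$, we have both $x \succsim B$ and $x \succsim_m B$. Compatibility on $Y$ gives $x \in c(B - z)$. By (\ref{eq:iua}) for $F \triangleright z$, it follows that $x \in c(B)$. By (\ref{eq:iua}) for $(X - x) \triangleright x$, we have $x \notin c(B)$, a contradiction.
\end{proof}

Let $\mathcal{M}$ be the set of all compatible orders on $\mathcal{A}$, and fix a menu $A$.

\medskip

\noindent \textit{Step 1: every $b \in c(A)$ belongs to $M(A)$.} Well-order $\mathcal{A}$ so that the items of $A - b$ come first and $b$ comes next. Starting from the empty order, insert the items in this sequence by Lemma \ref{lem:insert}, taking unions at limit stages. Each order extends the earlier ones, so such a union is a total order. It is compatible because each of its menus is finite, and so was already ranked at an earlier stage. The recursion therefore produces a member of $\mathcal{M}$; in particular, $\mathcal{M} \neq \emptyset$. When $b$ is inserted, $Y = A - b$. Since $b \in c(A)$, (\ref{eq:iua}) shows that no menu $F \subseteq A - b$ has $F \triangleright b$. Thus $U$ is empty, and $b$ is ranked above all of $A - b$.

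\medskip

\noindent \textit{Step 2: if $x \in M(A)$ and $x \succsim c(A)$, then $x \in c(A)$.} Delete from $A$, one at a time, the items $y$ with $y \succ x$. Each is strictly better than everything in $c(A)$, so by IUA the chosen set is still $c(A)$ after each deletion. The remaining menu $X$ contains $x$ and has $x \succsim X$. Since $x \in M(A)$, it also has $x \succsim_m X$ for some ${\succsim_m} \in \mathcal{M}$. Compatibility gives $x \in c(X) = c(A)$.

\medskip

The items of $c(A)$ lie in $M(A)$ by Step 1, and they are mutually indifferent by Optimization. By Step 2 and completeness, any other item of $M(A)$ is strictly worse than one of them, and hence than all of them. Therefore $c(A) = \argmax\left(M(A), \succsim\right)$. \qed

\subsection{Proof of Corollary \ref{cor:extend}}

Let $\succsim_m$ belong to a representation, and let $x \in X$ satisfy $x \succsim X$ and $x \succsim_m X$. Then $x$ is a $\succsim$-best item of $M(X)$, so $x \in c(X)$. Thus $\succsim_m$ and all its restrictions are compatible.

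Conversely, take a compatible order on $Y$. Well-order $\mathcal{A} \setminus Y$ and run the recursion of Step 1, starting from the given order. The result is a compatible extension to $\mathcal{A}$, which belongs to the representation constructed above. \qed

\end{document}
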